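\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Def}{{\rm Def}}
\newcommand{\SO}{{\rm SO}}

\title[K3 automorphisms and the Kupka--Smale theorem]{The Kupka--Smale theorem fails for K3 surface automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Kupka--Smale theorem, which holds for polynomial automorphisms of $\C^2$, is false for automorphisms of K3 surfaces. For each even $d$ with $4\le d\le 18$, we construct a symplectic automorphism of positive entropy with $20-d$ moduli and no periodic curve, such that every deformation of every iterate has a fixed point where it is tangent to the identity to a prescribed order. In contrast, we prove that on a generic Wehler surface all periodic points of all positive entropy words in the three involutions are saddles.
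\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a complex K3 surface with a nonzero holomorphic $2$-form $\omega_X$, and let $f\in\Aut(X)$. We call $f$ {\it symplectic} if $f^*\omega_X=\omega_X$. The topological entropy of $f$ is $\log\lambda(f)$, where $\lambda(f)$ is the spectral radius of $f$ on $H^2(X,\C)$. When $\lambda(f)>1$, it is a Salem number (quadratic units included), and its minimal polynomial is the only non-cyclotomic factor of the characteristic polynomial of $f$ and occurs once (\cite{Mc02}). The degree of $\lambda(f)$ is even and is called the {\it Salem degree} of $f$. A point $x$ of period $n$ is {\it hyperbolic} if $Df^n(x)$ has no eigenvalue of modulus one. Since $f$ preserves a volume form, such a point is a saddle. An automorphism is {\it Kupka--Smale} if all its periodic points are hyperbolic and their stable and unstable manifolds meet transversally. See \cite{Hu16} for K3 surfaces and \cite{Ca01}, \cite{Mc02} for their dynamics.

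Kupka \cite{Ku63} and Smale \cite{Sm63} proved that this property is generic in smooth dynamics, and Buzzard \cite{Bu98} proved it for holomorphic automorphisms of $\C^n$. In both settings infinitely many parameters are available. Buzzard--Hruska--Ilyashenko \cite{BHI05} showed that finitely many can be enough: Kupka--Smale maps are residual among the polynomial automorphisms of $\C^2$ of any fixed dynamical degree at least two. Our aim is to decide the corresponding problem for K3 surfaces, which to our knowledge has been open:
\begin{quote}
{\it If a K3 surface automorphism of positive entropy has moduli, is its generic deformation Kupka--Smale?}
\end{quote}
Here a {\it deformation} of $(X,f)$ is a smooth proper family of K3 surfaces over a connected complex manifold, with a fiberwise automorphism, which has $(X,f)$ as one of its members.

We first recall what is known about non-hyperbolic behavior on K3 surfaces. McMullen \cite{Mc02} found automorphisms with Siegel disks. They act on $\omega_X$ with infinite order, so they are rigid and have no bearing on the problem. Cao \cite{Cao26} recently found rotation domains on projective K3 surfaces. These occur at specially chosen parameters and contain no periodic point. Oguiso \cite{Og17} and Oguiso--Yu \cite{OY19} found automorphisms of positive entropy which fix a smooth rational curve pointwise. But the class of such a curve is invariant, so the curve disappears under a general deformation of a symplectic iterate. Finally, a fixed point of a symplectic automorphism is non-hyperbolic exactly when the trace of the derivative lies in $[-2,2]$. This is a condition of real codimension one on a complex number, so one would expect a positive answer.

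We show that the answer is negative, even if periodic curves are excluded and one may pass to an iterate before deforming. Call a fixed point {\it $k$-flat} ($k\ge1$) if $f(z)=z+O(|z|^{k+1})$ in local coordinates centered at it.

\begin{theorem}\label{main1}
Let $d$ be an even integer with $4\le d\le 18$, and let $k,m\ge1$. There exist a projective K3 surface $X$ of Picard number $d$ and a symplectic automorphism $f$ of $X$ with the following properties.
\begin{enumerate}
\item $f$ has positive entropy and Salem degree $d$, and it has no periodic curve.
\item The universal deformation $(X_t,f_t)_{t\in S}$ of $(X,f)$ has a smooth base of dimension $20-d$. For every $n\ge1$, the family $(X_t,f_t^n)_{t\in S}$ is the universal deformation of $(X,f^n)$.
\item For all $t\in S$ near the base point, $f_t$ has at least $m$ distinct $k$-flat fixed points.
\item For every $n\ge1$, every member of every deformation of $(X,f^n)$ has a $k$-flat fixed point. In particular, no member is Kupka--Smale.
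\end{enumerate}
\end{theorem}

If an automorphism of Salem degree $d$ is not rigid, then $\omega_X$ belongs to a multiple eigenvalue, which must be a root of unity. A sufficiently divisible iterate then has exactly $20-d$ moduli. Thus Theorem \ref{main1} covers every Salem degree in which the problem arises, except $d=2$.

The most studied examples in degree two behave differently. A {\it Wehler surface} is a smooth surface of degree $(2,2,2)$ in $(\PP^1)^3$ whose three projections to $\PP^1\times\PP^1$ are finite. It carries three covering involutions $\sigma_1,\sigma_2,\sigma_3$. Let $W_0\subset\PP^{26}$ be the Zariski open set of Wehler surfaces.

\begin{theorem}\label{main2}
There is a countable union $Z\subset W_0$ of semialgebraic sets of positive real codimension with the following property. On every Wehler surface outside $Z$, all periodic points of all elements of $\langle\sigma_1,\sigma_2,\sigma_3\rangle$ of positive entropy are saddles.
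\end{theorem}

Next we explain the proof of Theorem \ref{main1}. Suppose that $A$ and $B$ are smooth rational curves. A product of automorphisms, each of which is trivial on a thickening of $A$ or on a thickening of $B$, is flat at all points of $A\cap B$. We arrange that such a product $f$ has no root of unity as an eigenvalue on $\NS(X)$. Then $f$ preserves neither curve, and yet no deformation of an iterate of $f$ can destroy the curves or the factors of $f$. The main point is to produce enough factors. We take for $A$ and $B$ two sections of an elliptic fibration, and we show that the automorphisms which are trivial on a given thickening of $A$, in the whole family at once, are Zariski dense in $\SO(A^\perp)$ (Theorem \ref{thm:dense}). Theorem \ref{main2} is proved by specializing to a singular Kummer surface.

Several ingredients have precedents. The use of solvable quotients to find automorphisms fixing a curve pointwise is from \cite{Og17} and \cite[Corollary 3.5]{OY19}. Iterated commutators were used to approach the identity by Ghys \cite{Gh93}, and on K3 surfaces by Filip--Tosatti \cite{FT24}. Cantat--Dujardin \cite[Section 2.5]{CD20} observed that thin non-elementary groups can have finite orbits on very general Wehler surfaces. Salem numbers of maximal degree were obtained from genus one fibrations in \cite{EOY16} and \cite{Yu18}. We raise the Picard number by adding an orthogonal summand which creates no new walls, as in the sublattice test \cite[Theorem 4.1]{Yu22}.

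Two questions remain open. We do not know whether a non-hyperbolic periodic point can persist under all deformations of all iterates in Salem degree two. Also, Theorem \ref{main2} gives only the first half of the Kupka--Smale property for generic Wehler surfaces; we do not prove transversality of stable and unstable manifolds.

\section{Lattices and fibrations}\label{sec:lattices}

In this section, we construct the surface $X$ and the automorphisms from which $f$ will be built. Fix an even integer $d$ with $4\le d\le18$. A {\it root} is a lattice vector of square $-2$. The group $\Aut(X)$ acts faithfully on $H^2(X,\Z)$, and we use the same letter for an automorphism and for its action by push-forward.

\subsection*{The lattice}

\begin{lemma}\label{lem:K}
For each $n\ge1$ there is an even negative definite lattice of rank $n$ which has no roots and has cyclic discriminant group.
\end{lemma}

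\begin{proof}
Let $R$ be the negative definite root lattice of type $A_n$. Choose $u\in R$ orthogonal to no root. Choose a prime $p$ which divides neither $2(n+1)u^2$ nor any $(u,r)$ with $r$ a root. The sublattice
$$K:=\{x\in R\mid (x,u)\equiv0 \bmod p\}$$
has index $p$ and contains no roots. The lattice $R\otimes\Z_p=\Z_pu\oplus u^\perp$ is unimodular, and $K\otimes\Z_p=p\Z_pu\oplus u^\perp$. Hence $K^*/K\cong\Z/(n+1)\Z\oplus\Z/p^2\Z$, which is cyclic.
\end{proof}

Let $K$ be such a lattice of rank $d-3$. We set
$$U:=\Z F+\Z A,\qquad M:=U\oplus\Z v,\qquad L:=M\oplus K,$$
where $F^2=0$, $A^2=-2$, $(F,A)=1$, $v^2=-8$, and $\oplus$ denotes the orthogonal sum. We also set
$$h:=A+2F,\qquad E_\pm:=2h\pm v.$$
Then $h^2=2$, $E_\pm^2=0$, $(E_+,E_-)=16$ and $(h,A)=(E_\pm,A)=0$.

The even lattice $L$ has signature $(1,d-1)$. Its discriminant group is generated by two elements, and $2<22-d$. By \cite[Corollary 1.12.3]{Ni80}, $L$ embeds primitively into the K3 lattice. By the surjectivity of the period map, there is a projective K3 surface $X$ with $\NS(X)\cong L$. We write $T_X$ for its transcendental lattice.

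\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item Let $N$ be $U$ or $M$, and let $x\in N\otimes\R$ be nonzero with $x^2\ge0$. Then every root of $L$ orthogonal to $x$ lies in $N$.
\item Every root $r\in M$ satisfies $(r,A)\equiv2\bmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the root as $u+w$ with $u\in N$ and $w\in N^\perp$. Since $N$ is hyperbolic and $(u,x)=0$, we have $u^2\le0$. Thus $w^2\ge-2$. The lattice $N^\perp$ is even, negative definite and without roots, so $w=0$.

(2) Write $r=aF+bA+cv$. Then $r^2=-2$ reads $b(a-b)=4c^2-1$. Hence $b$ is odd and $a\equiv0\bmod4$, so $(r,A)=a-2b\equiv2\bmod4$.
\end{proof}

After composing the isometry $\NS(X)\cong L$ with a sign and with reflections in roots, we may assume that $h$ is nef. Applying the reflection in $A$ if necessary, we may also assume that $A$ is effective.

\begin{lemma}\label{lem:nef}
The class $A$ is the class of a smooth rational curve, and the classes $F$, $E_+$, $E_-$ are nef.
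\end{lemma}

\begin{proof}
By Lemma \ref{lem:roots} (1), the only roots orthogonal to $h$ are $\pm A$. Each component of an effective divisor of class $A$ is orthogonal to $h$, so it is a smooth rational curve by the Hodge index theorem. Its class must therefore be $A$.

Let $e\in\{F,E_+,E_-\}$. Then $e^2=0$, $(e,h)>0$ and $(e,A)\ge0$. If $e$ is not nef, then there is a smooth rational curve $C$ with $(C,e)<0$. We have $C\ne A$, so $(C,h)>0$. Thus $C$ is orthogonal to $x:=h+se$ for some $s>0$, and $x^2>0$.

If $e=F$, then $C\in U$ by Lemma \ref{lem:roots} (1), so $C=\pm A$, a contradiction. If $e=E_\pm$, then $C\in M$, and $|(C,A)|\ge2$ by Lemma \ref{lem:roots} (2). But the roots $C$ and $A$ both lie in the negative definite space $x^\perp$, so again $C=\pm A$.
\end{proof}

\subsection*{The elliptic fibration}

The pencil $|F|$ is an elliptic fibration, and we take the curve $A$ as its zero section. No root is orthogonal to $F$, so all fibers are irreducible. By the Shioda--Tate isomorphism (see \cite[Chapter 11]{Hu16}), the group of sections is $L/U\cong\Z v\oplus K$. The section corresponding to $y$ has class $A+y-\frac{y^2}{2}F$.

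Translations by sections are symplectic, so they act trivially on $T_X$. Let $\iota$ be the fiberwise inversion. It fixes $A$ pointwise. It acts as $1$ on $U$, and as $-1$ on $\Z v\oplus K$ and on $T_X$. In particular, $\iota(E_+)=E_-$.

\begin{lemma}\label{lem:B}
For every $m\ge1$ there is a section $B\ne A$ which meets $A$ in at least $m$ distinct points.
\end{lemma}

\begin{proof}
This is a well-known argument. Let $P_n$ be the section corresponding to $nv$, $n\ge1$. Then $(P_n,A)=4n^2-2$. The smooth locus of the fibration is a group scheme over $\PP^1$, and multiplication by any $j\ge1$ on it is \'etale. Hence, if $P_n$ passes through a point $x\in A$, then so does $P_{jn}$, and the two sections have the same local intersection number with $A$ at $x$. It follows that this number is the same for all the sections $P_n$ passing through $x$. Since $(P_n,A)$ is unbounded, the set $\bigcup_n(P_n\cap A)$ is infinite. We take $B=P_n$ with $n$ sufficiently divisible.
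\end{proof}

\subsection*{Transvections}

For $e\in\{E_+,E_-\}$ and $y\in K$, consider the Eichler transvection
$$\psi_{e,y}(x):=x+(x,e)y-(x,y)e-\tfrac12y^2(x,e)e,\qquad x\in L.$$
It is a unipotent isometry which preserves the positive cone and acts trivially on $L^*/L$. The map $y\mapsto\psi_{e,y}$ is a homomorphism.

\begin{lemma}\label{lem:psi}
Each $\psi_{e,y}$ is induced by a unique automorphism of $X$ acting trivially on $T_X$. This automorphism preserves the curve $A$.
\end{lemma}

\begin{proof}
The isometry $\psi_{e,y}$ fixes $e$. A root $r$ with $(r,e)\ne0$ is effective if and only if $(r,e)>0$, since $e$ is nef. A root $r$ with $(r,e)=0$ lies in $M$ by Lemma \ref{lem:roots} (1), so it is orthogonal to $y$ and is fixed by $\psi_{e,y}$. Hence $\psi_{e,y}$ preserves the set of effective roots, and therefore the ample cone. Its extension by the identity on $T_X$ is a Hodge isometry of $H^2(X,\Z)$, and the global Torelli theorem gives the automorphism. It fixes the class $A$, so it preserves the curve $A$.
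\end{proof}

Let $D\subset\Aut(X)$ be the group generated by these automorphisms. It acts faithfully on $L$. For a root $r$, let $H_r$ be the stabilizer of $r$ in $\SO(L\otimes\C)$. Thus $H_r\cong\SO(d-1,\C)$. Since $d-1$ is odd and at least $3$, this is a simple algebraic group with trivial center.

\begin{lemma}\label{lem:D}
The group $D$ is Zariski dense in $H_A$.
\end{lemma}

\begin{proof}
We have $A^\perp\otimes\C=(\C E_++\C E_-)\oplus K_\C$, where $K_\C:=K\otimes\C$. Identify the Lie algebra of $H_A$ with $\bigwedge^2(A^\perp\otimes\C)$. The Zariski closure of $D$ contains $\psi_{E_\pm,y}$ for all $y\in K_\C$, so its Lie algebra contains $E_+\wedge K_\C$ and $E_-\wedge K_\C$. The brackets of these two subspaces span $\C(E_+\wedge E_-)\oplus\bigwedge^2K_\C$. So we obtain the whole Lie algebra of the connected group $H_A$.
\end{proof}

\section{Higher inertia groups in families}\label{sec:inertia}

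In this section, we show that $D$ has large subgroups which act trivially on thickenings of $A$, and which continue to do so when $X$ is deformed.

Let $\Def(X)$ be the base of the Kuranishi family of $X$. Since this family is universal, $\Aut(X)$ acts on its germ along $X$. By the local Torelli theorem, the period map identifies $\Def(X)$ equivariantly with the germ at $[\omega_X]$ of the period quadric in $\PP(H^2(X,\C))$. We set
$$S:=\Def(X)\cap\PP(T_X\otimes\C).$$
This is a smooth germ of dimension $20-d$. Let $\sX\to S$ be the restriction of the Kuranishi family, with fibers $X_t$. We regard $\sX$ as a germ along $X$.

An automorphism $g$ with $g|T_X=\pm1$ acts trivially on $S$, so it acts on $\sX$ by automorphisms $g_t$ of the fibers. This applies to the elements of $D$, to $\iota$, and to the translations by sections of $|F|$.

The fixed locus of the involution $\iota$ on $\sX$ is smooth and proper over $S$. Let $\sA$ be its component containing $A$. Then $\sA$ is a smooth divisor, and its fibers $A_t\subset X_t$ are smooth rational curves of class $A$. For $g\in D$ we have $(g_t(A_t),A_t)=-2$, so $g_t(A_t)=A_t$. Thus $D$ preserves $\sA$.

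Let $\sI\subset\sO_\sX$ be the ideal sheaf of $\sA$. For $k\ge0$, we define the {\it $k$-th inertia group} $D_k\subset D$ to be the kernel of the action of $D$ on the complex space $(\sA,\sO_\sX/\sI^{k+1})$. It is a normal subgroup of $D$. If $g\in D_k$, then for all $t$ near the base point, every point of $A_t$ is a fixed point of $g_t$, and it is $k$-flat when $k\ge1$.

\begin{theorem}\label{thm:dense}
For every $k\ge0$, the group $D_k$ is Zariski dense in $H_A$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:D}, the Zariski closure of $D_k$ is normal in $H_A$. Since $H_A$ is simple with trivial center, it suffices to show that $D_k\ne\{1\}$.

First let $k=0$. Choose $y\in K\setminus\{0\}$, and put $g:=\psi_{E_+,y}$. Since $\iota(E_+)=E_-$ and $\iota(y)=-y$, we have $\iota g\iota=\psi_{E_-,-y}$. Hence
$$c:=\iota g\iota g^{-1}=\psi_{E_-,-y}\,\psi_{E_+,-y}\in D.$$
Since $g$ preserves $\sA$ and $\iota$ is the identity on $\sA$, we have $c\in D_0$. Moreover $c\ne1$, because $\psi_{E_-,-y}$ fixes $E_-$ and $\psi_{E_+,-y}$ does not. So $D_0$ is Zariski dense in $H_A$. In particular, $D_0$ is not solvable.

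Now let $k\ge1$. An element of $D_0$ acts $\sO_\sA$-linearly on each invertible sheaf $\sI^j/\sI^{j+1}$, hence by multiplication by a unit. Therefore $[D_0,D_0]$ acts trivially on the graded pieces of the finite filtration of $\sO_\sX/\sI^{k+1}$ by the powers of $\sI$. The automorphisms of a sheaf of abelian groups which preserve a finite filtration and are trivial on its graded pieces form a nilpotent group. Thus $D_0/D_k$ is solvable, and so $D_k\ne\{1\}$.
\end{proof}

The next lemma shows that a suitable automorphism cannot be deformed away from $S$.

\begin{lemma}\label{lem:def}
Suppose that $f\in\Aut(X)$ acts trivially on $T_X$, and that no eigenvalue of $f$ on $L$ is a root of unity. Then for every $n\ge1$, the family $(X_t,f_t^n)_{t\in S}$ is the universal deformation of $(X,f^n)$.
\end{lemma}

\begin{proof}
Let $(Y_q,g_q)_{q\in Q}$ be a deformation of $(X,f^n)$, with $Q$ a small ball around the base point. The family $(Y_q)$ is the pull-back of the Kuranishi family by a unique map $\varphi:Q\to\Def(X)$. Identify $H^2(Y_q,\Z)$ with $H^2(X,\Z)$ by parallel transport. Then $g_q$ acts as $f^n$, and $H^{2,0}(Y_q)$ is an eigenline of $f^n$. Its eigenvalue is continuous in $q$ and lies in a finite set, so it equals $1$. By assumption, the eigenspace of $f^n$ for the eigenvalue $1$ is $T_X\otimes\C$. Hence $\varphi(Q)\subset S$. Finally, $g_q=f^n_{\varphi(q)}$, since the two automorphisms have the same action on cohomology.
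\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:proof1}

Let $B$ be a section as in Lemma \ref{lem:B}, and let $\tau$ be the translation with $\tau(A)=B$. We set $B_t:=\tau_t(A_t)$ and
$$\Delta:=\langle D_k,\ \tau D_k\tau^{-1}\rangle\subset\Aut(X).$$
This group acts trivially on $T_X$, and it embeds into $\SO(L)$.

\subsection*{Choice of $f$}

We claim that $\Delta$ is Zariski dense in $\SO(L\otimes\C)$. By Theorem \ref{thm:dense}, its closure contains $H_A$ and $H_B$. The quotient of $\mathfrak{so}(L\otimes\C)$ by the Lie algebra of $H_A$ is the irreducible $H_A$-module $A^\perp\otimes\C$. So the Lie algebra of $H_A$ is a maximal subalgebra. It does not contain the Lie algebra of $H_B$, since the classes $A$ and $B$ are not proportional. This proves the claim.

Choose $N\ge1$ such that $\zeta^N=1$ for all roots of unity $\zeta$ of degree at most $d$ over $\Q$. Since $d$ is even, a general element of a maximal torus of $\SO(L\otimes\C)$ has no $N$-th root of unity as an eigenvalue. So the function $g\mapsto\det(g^N-1)$ is not identically zero on $\SO(L\otimes\C)$. By the claim, there is $f\in\Delta$ with $\det(f^N-1)\ne0$ on $L$. The eigenvalues of $f$ on $L$ have degree at most $d$, so none of them is a root of unity.

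\subsection*{Properties (1) and (2)}

The automorphism $f$ is symplectic. By Kronecker's theorem, it has an eigenvalue of modulus greater than one, so it has positive entropy. Its characteristic polynomial on $L$ has no cyclotomic factor, so it is the minimal polynomial of $\lambda(f)$, and the Salem degree is $d$. A periodic curve would give a nonzero class in $L$ fixed by a power of $f$, which is impossible. This proves (1). Property (2) follows from Lemma \ref{lem:def}.

\subsection*{Property (3)}

Write $f=g_1\cdots g_r$, where each $g_i$ lies in $D_k$ or in $\tau D_k\tau^{-1}$. For $t$ near the base point, every point of $A_t\cap B_t$ is a $k$-flat fixed point of each $(g_i)_t$, and hence of $f_t$. The curves $A$ and $B$ have at least $m$ isolated intersection points. By conservation of local intersection numbers, $A_t$ and $B_t$ meet near each of them. This proves (3).

\subsection*{Property (4)}

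Let $(\sY\to Q,g)$ be a deformation of $(X,f^n)$. The points $y\in\sY$ which are $k$-flat fixed points of $g$ in their fiber form a closed analytic subset of $\sY$. By Remmert's proper mapping theorem, its image is a closed analytic subset of $Q$. By (2) and (3), this image contains a neighborhood of the base point. Since $Q$ is a connected manifold, the image is all of $Q$. At a $k$-flat fixed point the derivative is the identity, so such a point is not hyperbolic. This completes the proof of Theorem \ref{main1}.

\begin{remark}
For very general $t\in S$ we have $\NS(X_t)=L$, so $f_t$ has no periodic curve. The flat points are then isolated fixed points of all iterates of $f_t$, each of multiplicity at least $(k+1)^2$. Thus, among generic members of universal families of a fixed dimension $20-d$, neither the number of multiple fixed points nor their multiplicities are bounded.
\end{remark}

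\section{Proof of Theorem \ref{main2}}\label{sec:proof2}

Let $W\subset\PP^{26}$ be the Zariski open set of possibly singular $(2,2,2)$ surfaces whose three projections to $\PP^1\times\PP^1$ are finite. Let $\sY\to W$ be the universal surface, with fibers $Y_t$. The three projections $\sY\to\PP^1\times\PP^1\times W$ are finite and flat of degree two. So $\sigma_1,\sigma_2,\sigma_3$ are automorphisms of $\sY$ over $W$. We number them so that $\sigma_i$ changes only the $i$-th coordinate.

For $t\in W_0$, let $h_1,h_2,h_3\in\NS(Y_t)$ be the pull-backs of a point from the three factors. Each $\sigma_i$ acts as $-1$ on the holomorphic $2$-form, and
\begin{equation}\label{eq:sigma}
\sigma_i^*h_i=-h_i+2h_j+2h_l,\qquad\sigma_i^*h_j=h_j,\qquad\{i,j,l\}=\{1,2,3\}
\end{equation}
(see \cite{Ca01}, \cite[Section 2]{CD20}). We call a word $w$ in the $\sigma_i$ {\it loxodromic} if its spectral radius in the representation \eqref{eq:sigma} is greater than one. Since $h_1+h_2+h_3$ is ample, this holds if and only if $w_t$ has positive entropy, for any $t\in W_0$.

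\subsection*{A Kummer surface in the family}

We recall a classical member of $W$. Let $E$ be an elliptic curve with quotient map $x:E\to E/{\pm1}=\PP^1$, and let
$$J:=\{(a_1,a_2,a_3)\in E^3\mid a_1+a_2+a_3=0\}\cong E^2.$$

\begin{lemma}\label{lem:kummer}
The map $(x,x,x)$ identifies $J/{\pm1}$ with $Y_o$ for some $o\in W$. A loxodromic word of even length acts on $Y_o$ through a matrix in ${\rm SL}_2(\Z)$ with eigenvalues $\alpha^{\pm1}$, where $|\alpha|>1$.
\end{lemma}

\begin{proof}
The map $(x(a_1),x(a_2)):J/{\pm1}\to\PP^1\times\PP^1$ is a finite double cover, branched along a reduced curve of bidegree $(4,4)$. The function $x(a_3)$ separates the two points of a general fiber. By symmetry, the image of $J/{\pm1}$ is a surface $Y_o$ with $o\in W$, and $J/{\pm1}$ is its normalization. The discriminant of the equation of $Y_o$ in the third variable has bidegree $(4,4)$ and vanishes on the branch curve. So it is reduced, and $Y_o$ is normal.

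The involution $\sigma_3$ is induced by the linear map $(a_1,a_2)\mapsto(a_1,-a_2)$, of determinant $-1$. Regard $a_1,a_2,a_3$ as linear forms on the tangent space of $J$. This map fixes $a_1^2$ and $a_2^2$, and sends $a_3^2$ to $(a_1-a_2)^2=-a_3^2+2a_1^2+2a_2^2$. The same holds for $\sigma_1$ and $\sigma_2$ after permuting the indices. Hence \eqref{eq:sigma} is the action of these linear maps on quadratic forms, and the second assertion follows.
\end{proof}

\begin{lemma}\label{lem:near}
Let $w$ be a loxodromic word of even length. For all $t\in W_0$ sufficiently close to $o$, every fixed point of $w_t$ is a saddle.
\end{lemma}

\begin{proof}
Suppose not. Then there are $t_j\in W_0$ tending to $o$ and non-hyperbolic fixed points $y_j\in Y_{t_j}$ tending to a fixed point $y\in Y_o$. Since $w_{t_j}$ is symplectic, both eigenvalues of $Dw_{t_j}(y_j)$ have modulus one.

Near $(y,o)$, extend $w$ to a holomorphic map $(z,t)\mapsto(\Phi(z,t),t)$ on an open subset of $(\PP^1)^3\times W$. The endomorphism $D_z\Phi(y_j,t_j)$ of the three-dimensional tangent space restricts to $Dw_{t_j}(y_j)$ on $T_{y_j}Y_{t_j}$. Passing to the limit, at least two of the three eigenvalues of $D_z\Phi(y,o)$, counted with multiplicity, have modulus one.

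On the other hand, $D_z\Phi(y,o)$ restricts to the action of $w_o$ on the Zariski tangent space $T_yY_o$. Let $\alpha$ be as in Lemma \ref{lem:kummer}. If $y$ is a smooth point, then the eigenvalues on $T_yY_o$ are $\alpha$ and $\alpha^{-1}$, up to sign. If $y$ is a node, then $T_yY_o$ is the symmetric square of the tangent space of $J$, and the eigenvalues are $\alpha^2,1,\alpha^{-2}$. In both cases two eigenvalues have modulus different from one, a contradiction.
\end{proof}

\subsection*{Continuation over $W_0$}

Let $w$ be a loxodromic word of even length. Let $P$ be an irreducible component of the fixed locus of $w$ in $\sY|_{W_0}$, with its reduced structure. The trace of the fiberwise derivative of $w$ is a regular function $\theta$ on $P$. The non-hyperbolic points of $P$ form the semialgebraic set $\theta^{-1}([-2,2])$. Let $Z_P$ be its image in $W_0$. We show that $Z_P$ has positive real codimension.

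This is clear if $P$ does not dominate $W_0$. Otherwise the proper map $P\to W_0$ is surjective, and by Lemma \ref{lem:near}, $\theta$ takes a value outside $[-2,2]$. Then $\theta\ne2$ on a dense open subset of $P$. The points of this subset are isolated fixed points in their fibers, so $\dim P=\dim W_0$. If $\theta$ is constant, then $Z_P$ is empty. If not, then $\theta$ is an open map, so $\theta^{-1}([-2,2])$ has empty interior in $P$. Its real dimension is therefore less than $2\dim W_0$, and the same holds for $Z_P$.

Let $Z$ be the union of the countably many sets $Z_P$, over all $w$ and $P$. A periodic point of a loxodromic word is a fixed point of an even power of that word. So on a Wehler surface outside $Z$, every such point is a saddle. This completes the proof of Theorem \ref{main2}.

\begin{remark}
A loxodromic word $w$ of even length has the eigenvalues $\lambda,1,\lambda^{-1}$ on the span of the $h_i$, where $\lambda=\alpha^2$, and it acts trivially on the orthogonal complement. By Theorem \ref{main2} and the Lefschetz formula, $w_t^n$ has exactly $\lambda^n+\lambda^{-n}+22$ distinct fixed points for all $n\ge1$ and $t\in W_0\setminus Z$. For the automorphisms $f_t$ of Theorem \ref{main1} with $t$ very general, the number of fixed points of $f_t^n$ is strictly smaller than the Lefschetz number for every $n\ge1$.
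\end{remark}

\begin{thebibliography}{EOY16}

\bibitem[Bu98]{Bu98} Buzzard, G. T.: {\em Kupka--Smale theorem for automorphisms of $\C^n$}, Duke Math. J. 93 (1998), 487--503.

\bibitem[BHI05]{BHI05} Buzzard, G. T., Hruska, S. L., Ilyashenko, Yu.: {\em Kupka--Smale theorem for polynomial automorphisms of $\C^2$ and persistence of heteroclinic intersections}, Invent. Math. 161 (2005), 45--89.

\bibitem[Ca01]{Ca01} Cantat, S.: {\em Dynamique des automorphismes des surfaces K3}, Acta Math. 187 (2001), 1--57.

\bibitem[CD20]{CD20} Cantat, S., Dujardin, R.: {\em Finite orbits for large groups of automorphisms of projective surfaces}, arXiv:2012.01762.

\bibitem[Cao26]{Cao26} Cao, J.: {\em Dynamics on projective K3 surfaces: Herman rings}, arXiv:2609.38013.

\bibitem[EOY16]{EOY16} Esnault, H., Oguiso, K., Yu, X.: {\em Automorphisms of elliptic K3 surfaces and Salem numbers of maximal degree}, Algebr. Geom. 3 (2016), 496--507.

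\bibitem[FT24]{FT24} Filip, S., Tosatti, V.: {\em Gaps in the support of canonical currents on projective K3 surfaces}, J. Geom. Anal. 34 (2024).

\bibitem[Gh93]{Gh93} Ghys, \'E.: {\em Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e}, Bol. Soc. Brasil. Mat. 24 (1993), 137--178.

\bibitem[Hu16]{Hu16} Huybrechts, D.: {\em Lectures on K3 surfaces}, Cambridge Studies in Advanced Mathematics 158, Cambridge University Press, 2016.

\bibitem[Ku63]{Ku63} Kupka, I.: {\em Contribution \`a la th\'eorie des champs g\'en\'eriques}, Contributions to Differential Equations 2 (1963), 457--484.

\bibitem[Mc02]{Mc02} McMullen, C. T.: {\em Dynamics on K3 surfaces: Salem numbers and Siegel disks}, J. Reine Angew. Math. 545 (2002), 201--233.

\bibitem[Ni80]{Ni80} Nikulin, V. V.: {\em Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

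\bibitem[Og17]{Og17} Oguiso, K.: {\em A few explicit examples of complex dynamics of inertia groups on surfaces -- a question of Professor Igor Dolgachev}, arXiv:1704.03142.

\bibitem[OY19]{OY19} Oguiso, K., Yu, X.: {\em Coble's question and complex dynamics of inertia groups on surfaces}, arXiv:1904.00175.

\bibitem[Sm63]{Sm63} Smale, S.: {\em Stable manifolds for differential equations and diffeomorphisms}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 97--116.

\bibitem[Yu18]{Yu18} Yu, X.: {\em Elliptic fibrations on K3 surfaces and Salem numbers of maximal degree}, J. Math. Soc. Japan 70 (2018), 1151--1163.

\bibitem[Yu22]{Yu22} Yu, X.: {\em K3 surface entropy and automorphism groups}, arXiv:2211.07526.

\end{thebibliography}
\end{document}
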